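# Certifying every low-rank quantum measurement with 4r(d−r) product probe states

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct one explicit sequence of pure product probe states whose first $4r(d-r)$ members uniquely characterize every $d$-dimensional quantum measurement with outcome ranks at most $r<d/2$. Uniqueness holds among measurements of all ranks, and $r$ need not be known. For pure outcomes the count is $4d-4$, a value previously observed in simulations of random measurements, whereas the best guarantee for all of them was $5d-6$. We prove that our count is exactly minimal in infinitely many dimensions for each $r$, and is always within $2r\log_2 d$ of the minimum. We also show that $4d-3$ rank-one outcomes, or four orthonormal bases, determine every pure state among all states.

## I. Introduction

The conclusions drawn from a quantum experiment are only as reliable as the description of its detector. This description is a positive operator-valued measure (POVM), and detector tomography infers it from the response to known probe states [1]. A general POVM in dimension $d$ requires $d^2$ probes, but many useful detectors have outcomes of low rank $r$. Compressed sensing suggests that far fewer probes should then suffice [2], and random constructions achieve $O(rd)$ without fixing the optimal constant [3].

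Gianani *et al.* [4] introduced compressive quantum detector tomography (CQDT), in which probes are added until only one POVM is compatible with the data. No rank is assumed. Their simulations of random POVMs with many outcomes stop at $4d-4$ probes for $r=1$, and somewhat below $4r(d-r)$ for larger $r$. They also found that product probes perform about as well as entangled ones. These findings are numerical and give no guarantee for a particular detector.

The number $4r(d-r)$ comes from phase retrieval, where it suffices to distinguish operators of rank at most $r$ *from one another* [5–7]. CQDT must also exclude competitors of higher rank, a requirement known for states as strict completeness [8,9]. To our knowledge, the best bound for this stronger task is $4r(d-r)+d-2r$, due to Chen *et al.* [10]. Kech [11] realized it with $5d-6$ pure states for $r=1$, and with explicit Hermitian operators for general $r$. It has remained unclear whether the surplus of about $d$ is necessary.

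We shall show that the surplus can be removed entirely, using only pure product probes. We first present the probe sequence and its guarantee, then compare it with lower bounds and with state tomography, and finally treat noise and typical detectors. All results are analytical, and the longer proofs are in the appendices.

## II. Detector tomography with a universal probe sequence

A POVM is a list of $M$ labeled operators $\Pi_j\ge0$ on $\mathbb C^d$ with $\sum_j\Pi_j=\mathbb 1$. We say that it has rank at most $r$ if every $\Pi_j$ does. Probe states $\rho_l$ *certify* it if no other POVM, of any rank, gives the same probabilities $p_{jl}=\mathrm{tr}\{\rho_l\Pi_j\}$. This is the stopping condition of Ref. [4]. Throughout, $1\le r<d/2$ and
$$L_r=4r(d-r).$$
We write $n_+(H)$ and $n_-(H)$ for the numbers of positive and negative eigenvalues of a Hermitian operator $H$.

Our probes are the normalized vectors $|\phi_l\rangle\propto v(z_l)$, where
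$$v(z)=\sum_{k=0}^{d-1}z^k|k\rangle .\tag{1}$$
For any factorization $d=d_1\cdots d_n$, expanding $k$ in mixed radix gives
$$v(z)=\bigotimes_{a=1}^n\ \sum_{k=0}^{d_a-1}z^{k\,d_1\cdots d_{a-1}}|k\rangle ,$$
so every probe is a product state. For qubits, the $a$th factor is $|0\rangle+z^{2^{a-1}}|1\rangle$.

The points $z_l$ lie on concentric circles whose radii form a geometric progression.

> **Probe sequence.** Fix any $q>1$. Level 0 consists of the $(2d-1)$th roots of unity. For $1\le s<d/2$, put $m=d-2s+1$ and $\omega=e^{\mathrm i\pi/m}$. Level $s$ consists of four batches, in this order:
>
> (a) $q^{s}\omega^{2k}$ for $0\le k<m$;
>
> (b) $q^{-s}\omega^{2k+1}$ for $0\le k<m$;
>
> (c) $q^{s}\omega^{2k+1}$ for $0\le k<m-1$;
>
> (d) $q^{-s}\omega^{2k}$ for $0\le k<m-3$.
>
> Batches (c) and (d) are omitted from the last level.

A full level has $4m-4=m^2-(m-2)^2$ points, so $d^2-m^2$ points precede level $s$. Batch (b) of level $s$ therefore ends at position $d^2-m^2+2m=L_s+1$.

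The sequence has the following sign property, proved in Appendix A.

**Theorem 1.** *Let $H\neq0$ be Hermitian with $n_-(H)\le r$. If $\langle\phi_l|H|\phi_l\rangle=0$ for all $l\le L_r$, then*
$$\langle\phi_{L_r+1}|H|\phi_{L_r+1}\rangle>0 .\tag{2}$$

Combining it with the unit-sum constraint gives our main result.

**Theorem 2.** *For every $r<d/2$:*

*(i) The first $4r(d-r)$ probes certify every POVM of rank at most $r$, with any number of outcomes.*

*(ii) The first $4r(d-r)+1$ probes determine every positive operator of rank at most $r$ among all positive operators.*

*Proof.* Suppose that $\{\Pi'_j\}$ and $\{\Pi_j\}$ agree on the first $L_r$ probes, and that $\{\Pi_j\}$ has rank at most $r$. The difference $H_j=\Pi'_j-\Pi_j$ is nonnegative on $\ker\Pi_j$, so $n_-(H_j)\le r$. By Theorem 1, each nonzero $H_j$ has a strictly positive expectation value in $|\phi_{L_r+1}\rangle$. Since $\sum_jH_j=0$, every $H_j$ vanishes. For (ii), apply Theorem 1 to the difference of the two operators. ∎

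The unit-sum constraint thus replaces the last probe, which never has to be prepared. Since the sequence does not depend on $r$, noiseless CQDT run on it stops after at most $4r(d-r)$ steps, where $r$ is the true rank. By (ii), one more probe accommodates one outcome of arbitrary rank, such as a no-click event, because that outcome is fixed by the others.

There is some freedom in the preparation. For $q=e^{1/d}$, the amplitudes of a level-$s$ probe differ in modulus by less than a factor $e^s$. One may also replace $v(z)$ by $Wv(z)$ for any invertible $W$, since $H\mapsto W^\dagger HW$ preserves $n_\pm$. Diagonal choices of $W$ give spin-coherent states and truncated optical coherent states.

The construction draws on earlier ideas. Bodmann and Hammen [12] sampled polynomials on two circles to separate rank-one operators, and Kech [11] also used vectors of the form (1). Chen *et al.* [10] bounded $n_\pm$ through antitriangular submatrices. Equally spaced lines, which are the logarithmic picture of our circles, play a special role in holomorphic phase retrieval [13]. The new ingredient is the sign property (2), which replaces the $d-2r$ extra measurements of Refs. [10,11] by a single inequality.

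## III. Benchmarking against lower bounds and state tomography

Let $L_{\min}$ be the size of the smallest fixed set of probes, possibly mixed or entangled, that certifies every $M$-outcome POVM of rank at most $r$. Let $\alpha(k)$ be the number of ones in the binary expansion of $k$, and define
$$\beta=\sum_{k=0}^{r-1}\big[\alpha(d-r+k)-\alpha(k)\big]\le r\log_2d .\tag{3}$$

**Theorem 3.** *For $M\ge\lceil d/r\rceil+3$,*
$$4r(d-r)-2\beta+1\le L_{\min}\le4r(d-r).$$
*If $\beta=r$, then $L_{\min}=4r(d-r)$, and the count in Theorem 2(ii) is minimal too. This includes every $d=2^k+r$ with $2^k>r$.*

The proof is in Appendix B. For each fixed rank, Theorem 3 settles the optimal leading coefficient at $4r$, where earlier constructions gave $4r+1$. It also shows that the savings below $4r(d-r)$ observed for random detectors [4] cannot extend to all detectors when $\beta=r$.

Exchanging the roles of states and outcomes gives a result for state tomography. Let $S=\sum_{l\le L_r+1}|\phi_l\rangle\langle\phi_l|$. The operators $S^{-1/2}|\phi_l\rangle\langle\phi_l|S^{-1/2}$ form a POVM with $L_r+1$ outcomes. Theorem 2(ii), applied to $S^{-1/2}\rho S^{-1/2}$, shows that it determines every state $\rho$ of rank at most $r$ among all states. Likewise, the PhaseLift semidefinite program [3] recovers every signal in $\mathbb C^d$, up to a phase, from $4d-3$ explicit intensities.

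For projective measurements, Carmeli *et al.* [14] showed that five orthonormal bases determine every pure state among all states. An infinitesimal version of the sign argument removes the fifth basis (Appendix C).

**Theorem 4.** *There exist $4r$ orthonormal bases whose outcome probabilities determine every state of rank at most $r$ among all states.*

For $r=1$ this is optimal in every dimension $d\ge3$, because three bases cannot even distinguish pure states from one another. That fact is shown in Ref. [15] for $d\ne4$ and in Ref. [16] for $d=4$.

The table collects the comparisons. Every entry refers to uniqueness against competitors of all ranks, with no exceptional set.

| Resource | Previous bound | This work |
|---|---|---|
| Probes for rank-1 POVMs | $5d-6$, pure [11] | $4d-4$, pure product |
| Probes for rank-$r$ POVMs | $4r(d-r)+d-2r$, mixed [10,11] | $4r(d-r)$, pure product |
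| Outcomes for rank-$r$ states | $4r(d-r)+d-2r$ [10] | $4r(d-r)+1$, rank one |
| Bases for pure states | 5 [14] | 4 |

## IV. Noisy data and typical detectors

Real data are noisy, and real outcomes have only approximately low rank. The guarantee survives both imperfections (Appendix D).

**Proposition 5.** *There is a constant $C=C(d,r,q)$, independent of $M$, such that any two POVMs satisfy*
$$\sum_j\|\Pi'_j-\Pi_j\|_1\le C\Big(\tau+\sum_j\sum_{l\le L_r}|p'_{jl}-p_{jl}|\Big).\tag{4}$$
*Here $\tau$ is the sum, over $j$, of all eigenvalues of $\Pi_j$ except its $r$ largest.*

The constrained least-squares estimator of Ref. [4] fits the observed frequencies at least as well as the true POVM does. Its error is therefore at most linear in $\tau$ and in the noise. As in Refs. [11,14], the constant comes from compactness, and we have no bound on its growth with $d$.

The simulations of Ref. [4] concern random POVMs, for which a failure set of measure zero is harmless. A different and smaller set of product probes then suffices (Appendix E).

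**Proposition 6.** *For $d=2^n$, there is an explicit set of*
$$\sum_{w\le2r-2}\binom nw3^w+(2r+1)\sum_{w\ge2r-1}\binom nw\tag{5}$$
*products of Pauli eigenstates that certifies a Haar-random rank-$r$ POVM with probability one, for any $M\ge d/r$.*

For fixed $r$, the count is $(2r+1)d+O(n^{2r-2})$. For four qubits it equals 46 when $r=1$ and 92 when $r=2$, compared with the noiseless values of 60 and about 99 quoted in Ref. [4]. The proof uses the standard matrix-completion argument [9,17], arranged so that every required matrix element is accessible with product states.

## V. Conclusion

We have shown that a fixed sequence of product states certifies every POVM of rank at most $r$ within $4r(d-r)$ steps, without knowledge of $r$. The standard phase-retrieval count therefore also suffices to exclude competitors of higher rank. In infinitely many dimensions for each rank, no fixed set of probes does better, whether mixed or entangled.

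Two questions remain open. One is the exact minimum when $\beta\ne r$, where our bounds differ by less than $2r\log_2d$. The other is whether the same number of probes can be achieved with a stability constant polynomial in $d$.

## Appendix A: The sign property

We shall repeatedly use the following fact.

**(F)** *If $n_-(H)\le r$ and $w^\dagger Hw\le0$ on a subspace of dimension $r+1$, then this subspace contains a vector $w\neq0$ with $Hw=0$.*

Indeed, the subspace contains a nonzero $w$ orthogonal to all negative eigenvectors. For such a vector, $w^\dagger Hw\le0$ forces $Hw=0$.

For each integer $s$, define the Laurent polynomial
$$T_s(u)=\sum_{j,k}H_{jk}\,q^{s(j+k)}u^{k-j}.$$
Its *degree* is the largest absolute value of an exponent that occurs. A nonzero Laurent polynomial of degree at most $n$ has at most $2n$ zeros in $\mathbb C\setminus\{0\}$. For $|u|=1$, the value $T_s(u)=v(q^su)^\dagger Hv(q^su)$ is real.

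Given an angle $\theta$, put $w_a=v(q^{2a-r}e^{\mathrm i\theta})$ for $a\in\mathbb Z$. Substitution gives
$$w_a^\dagger Hw_b=T_{a+b-r}\big(q^{b-a}e^{\mathrm i\theta}\big).\tag{A1}$$
This identity is the reason for choosing geometric radii.

**Lemma 1.** *If $T_s\equiv0$ for $N$ distinct integers $s$, then $H_{jk}=0$ whenever $|j-k|\ge d-N$. Hence every $T_s$ has degree at most $d-1-N$, and $H=0$ if $N\ge d$.*

*Proof.* The coefficient of $u^n$ in $T_s$ is $q^{s|n|}f_n(q^{2s})$. Here $f_n$ is a polynomial of degree at most $d-1-|n|$ whose coefficients are the entries of the $n$th diagonal of $H$. It has $N$ distinct roots, so it vanishes when $|n|\ge d-N$. ∎

**Lemma 2.** *If $n_-(H)\le r$ and $T_s\equiv0$ for $|s|\le r$, then $H=0$.*

*Proof.* Suppose $H\ne0$. By Lemma 1, there is a least $t>r$ with $T_t\not\equiv0$. Put $N=t+r>2r$ and $G=(w_a^\dagger Hw_b)_{a,b=0}^N$.

By (A1), $G_{ab}=0$ for $a+b<N$. The entries with $a+b=N$ are values of $T_t$, and we can choose $\theta$ so that all of them are nonzero. Then $G$ is invertible. However, $n_-(G)\le n_-(H)\le r$ and the leading block of $G$ of size $r+1$ vanishes. This contradicts (F) applied to $G$. ∎

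**Lemma 3.** *Let $n_-(H)\le r$ and $T_s\equiv0$ for $|s|<r$. Write $A=T_r$ and $B=T_{-r}$. If $A(e^{\mathrm i\theta})=0$ and $B(e^{\mathrm i\theta})<0$, then $B(\lambda e^{\mathrm i\theta})=0$ for some positive $\lambda\ne1$. The same holds with $A$ and $B$ exchanged.*

*Proof.* The Vandermonde vectors $w_0,\dots,w_r$ are linearly independent, and (A1) gives
$$(w_a^\dagger Hw_b)_{a,b=0}^r=\mathrm{diag}\big(B(e^{\mathrm i\theta}),0,\dots,0\big)\le0 .$$
By (F), some nonzero $w=\sum_{b=0}^rc_bw_b$ satisfies $Hw=0$. From $0=w_0^\dagger Hw=c_0B(e^{\mathrm i\theta})$ we obtain $c_0=0$.

Let $k\ge1$ be the least index with $c_k\ne0$. Then
$$0=w_{-k}^\dagger Hw=\sum_{b=k}^rc_b\,T_{b-k-r}\big(q^{b+k}e^{\mathrm i\theta}\big)=c_k\,B\big(q^{2k}e^{\mathrm i\theta}\big),$$
because $|b-k-r|<r$ for $k<b\le r$. So $\lambda=q^{2k}$ works.

The argument is equally valid with $1/q$ in place of $q$. This replacement exchanges $T_s$ and $T_{-s}$, which proves the last assertion. ∎

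**Lemma 4.** *Let $B$ be a Laurent polynomial of degree at most $m-1$ that is real on the unit circle. Color $2m$ distinct points of the circle alternately black and white. Suppose that $B\le0$ at every black point. Suppose also that, for every white point $u$ with $B(u)<0$, there is a positive $\lambda\neq1$ with $B(\lambda u)=0$. Then $B\equiv0$.*

*Proof.* Suppose $B\not\equiv0$. Let $b$ be the number of white points at which $B<0$, and choose for each of them a zero $\zeta=\lambda u$. Since $B(1/\bar u)=\overline{B(u)}$, the point $1/\bar\zeta$ is also a zero. These $2b$ zeros are distinct. Hence
$$\widetilde B(u)=\frac{B(u)}{\prod_\zeta(u-\zeta)(u^{-1}-\bar\zeta)}$$
is a nonzero Laurent polynomial of degree at most $n-1$, where $n=m-b\ge1$. On the unit circle the denominator is $\prod_\zeta|u-\zeta|^2>0$, so $\widetilde B$ and $B$ have the same sign there.

Delete each of these $b$ white points together with the black point following it. There remain $2n$ points $u_k=e^{\mathrm i\theta_k}$ of alternating colors, with $0\le\theta_1<\dots<\theta_{2n}<2\pi$. At the white ones $\widetilde B\ge0$, and at the black ones $\widetilde B\le0$.

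The polynomial $u^{n-1}\widetilde B(u)$ has degree at most $2n-2$, so its divided difference on these points vanishes:
$$\sum_k\frac{u_k^{n-1}\widetilde B(u_k)}{\prod_{l\ne k}(u_k-u_l)}=0 .$$
Insert $u_k-u_l=2\mathrm i\,e^{\mathrm i(\theta_k+\theta_l)/2}\sin[(\theta_k-\theta_l)/2]$ and cancel a factor independent of $k$. This gives
$$\sum_k\frac{\widetilde B(u_k)}{\prod_{l\ne k}\sin[(\theta_k-\theta_l)/2]}=0 .$$
The $k$th denominator has sign $(-1)^k$, so the terms are either all nonnegative or all nonpositive. Each must therefore vanish. Thus $\widetilde B$ has $2n$ zeros, which is impossible for degree at most $n-1$. ∎

*Proof of Theorem 1.* Level 0 gives $2d-1$ zeros of $T_0$, so $T_0\equiv0$.

Let $1\le s<r$ and assume that $T_t\equiv0$ for $|t|<s$. With $m=d-2s+1$, Lemma 1 bounds the degree of $T_s$ by $m-1$. Batches (a) and (c) supply $2m-1$ zeros, so $T_s\equiv0$. Lemma 1 now bounds the degree of $T_{-s}$ by $m-2$. Batches (b) and (d) supply $2m-3$ zeros, so $T_{-s}\equiv0$. By induction, $T_s\equiv0$ for all $|s|<r$.

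Now take $m=d-2r+1$ and $\omega=e^{\mathrm i\pi/m}$. Both $A=T_r$ and $B=T_{-r}$ have degree at most $m-1$. By hypothesis, $A$ vanishes at all even powers of $\omega$, and $B$ vanishes at all odd powers except possibly $\omega^{2m-1}$. The value $B(\omega^{2m-1})$ is a positive multiple of the left side of (2).

Suppose that this value is not positive. Color the odd powers black and the even powers white. By Lemma 3, $B$ satisfies the hypotheses of Lemma 4, so $B\equiv0$. With the colors reversed, the same two lemmas give $A\equiv0$. Lemma 2 then gives $H=0$, a contradiction. ∎

## Appendix B: Lower bounds

Call a real subspace $\mathcal K$ of Hermitian operators *admissible* if it contains no $H\ne0$ with both $n_+(H)\le r$ and $n_-(H)\le r$.

*Reduction.* Suppose that a probe set certifies all $M$-outcome POVMs of rank at most $r$. We claim that its kernel $\{H:\mathrm{tr}\{\rho_lH\}=0\text{ for all }l\}$ is admissible.

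Otherwise the kernel contains $H=H_+-H_-\neq0$, where $H_\pm\ge0$ have rank at most $r$. Rescale so that $2H_++2H_-\le\mathbb 1$, and split $\mathbb 1-2H_+-2H_-$ into $M-3$ positive operators of rank at most $r$. Appending these to $(2H_+,H_-,H_-)$ and to $(2H_-,H_+,H_+)$ gives two distinct POVMs with the same data.

It therefore suffices to bound the codimension of an admissible subspace.

*All dimensions.* Consider the Grassmannian of rank-$r$ projectors. A difference of two of its points has $n_\pm\le r$. So does a tangent vector at $P$, since its quadratic form vanishes on $\ker P$. The quotient by an admissible $\mathcal K$ thus embeds the Grassmannian smoothly in a real space of dimension $\operatorname{codim}\mathcal K$.

A theorem of Walgenbach (Proposition IV.2 of Ref. [18]) states that this Grassmannian has no smooth embedding in $\mathbb R^{4r(d-r)-2\beta}$, with $\beta$ as in (3). Hence $\operatorname{codim}\mathcal K\ge L_r-2\beta+1$. This use of embedding obstructions follows Refs. [5,18].

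*The case $\beta=r$.* We adapt the odd-degree argument of Refs. [6,7], keeping track of the signs of the eigenvalues.

Put $t=d-2r$. The projective variety $V$ of complex $d\times d$ matrices of rank at most $2r$ has codimension $t^2$ and degree [19]
$$D=\prod_{k=0}^{t-1}\frac{(d+k)!\,k!}{(2r+k)!\,(t+k)!}.$$
Let $\sigma(n)=\sum_{k<n}\alpha(k)$, so that $\sigma(2n)=2\sigma(n)+n$ and $\beta=\sigma(d)-\sigma(r)-\sigma(d-r)$. The exponent of 2 in $k!$ is $k-\alpha(k)$. Its exponent in $D$ is therefore
$$2\sigma(d)-\sigma(2r)-\sigma(2d-2r)+\sigma(2t)-2\sigma(t)=2(\beta-r).$$
So $D$ is odd when $\beta=r$.

We now show that no subspace of dimension $t^2+1$ is admissible. This gives $\operatorname{codim}\mathcal K\ge d^2-t^2=L_r$. Admissibility is an open condition, so it is enough to treat almost all subspaces.

Let $\Sigma_{a,b}$ be the manifold of Hermitian matrices of unit Hilbert–Schmidt norm with $(n_+,n_-)=(a,b)$. Its codimension in the unit sphere is $(d-a-b)^2$. Take subspaces $\mathcal K\subset\mathcal K'$ of dimensions $t^2+1$ and $t^2+2$, with unit spheres $\mathcal S\subset\mathcal S'$. Almost every such pair has two properties:

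1. The projectivized complexification of $\mathcal K$ meets $V$ in exactly $D$ points. This follows from the definition of degree, since real subspaces are Zariski dense in the complex Grassmannian.
2. Both spheres are transverse to every $\Sigma_{a,b}$. This follows from the parametric transversality theorem, since the orthogonal group acts transitively on the unit sphere.

As $\dim\mathcal S'=t^2+1<(t+1)^2$, the sphere $\mathcal S'$ contains no matrix of rank below $2r$. For $a+b=2r$, the set $\mathcal S'\cap\Sigma_{a,b}$ is therefore a compact one-dimensional manifold without boundary. It crosses the equator $\mathcal S$ transversally, and hence an even number of times.

Hermitian conjugation permutes the $D$ intersection points and fixes an odd number of them. The fixed points correspond to pairs $\pm H\in\mathcal S$ of rank $2r$. The pairs with $n_+\ne n_-$ number $\sum_{a>b}|\mathcal S\cap\Sigma_{a,b}|$, summed over $a+b=2r$, and this is even. Some pair must then have $n_+=n_-=r$, so $\mathcal K$ is not admissible.

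If $d=2^k+r$ with $2^k>r$, every summand in (3) equals 1, so $\beta=r$.

*Single operators.* Suppose that $L$ linear functionals determine every positive operator of rank at most $r$ among all positive operators. Each nonzero $H$ in their kernel $\mathcal K$ then has $n_\pm(H)>r$, because $H_+$ and $H_-$ give the same data. Adding a multiple of $\mathbb 1$ cannot decrease both $n_+$ and $n_-$, so $\mathcal K\oplus\mathbb R\mathbb 1$ is admissible. Its codimension is at most $L-1$, which gives $L\ge L_r+1$ when $\beta=r$. ∎

## Appendix C: Orthonormal bases

We start from the Hermite-polynomial construction of Jaming [20], also used in Ref. [14], and perturb one basis.

Identify $|k\rangle$ with the normalized Hermite function $p_k(x)e^{-x^2/2}$. Let $X$, $P$ and $\hat N$ be the position, momentum and number operators. Let $J$ and $Y$ be the compressions of $X$ and $P^{2r}$ to $\mathbb C^d$, and put $E=|d-1\rangle\langle d-1|$.

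By the three-term recurrence, the Jacobi matrices $J$ and $J+E$ have simple spectra, and the eigenvector for an eigenvalue $x$ is $u(x)=\sum_{k<d}p_k(x)|k\rangle$. The two spectra are disjoint, because $p_d$ and $p_{d-1}$ have no common zero.

Put $h(x,y)=u(x)^\dagger Hu(y)$ for real $x,y$. If $H$ has zero diagonal in both eigenbases, then $h(x,x)$ has $2d$ zeros and degree at most $2d-2$. It vanishes identically, so $\mathrm{tr}\{HX^n\}=0$ for all $n\ge0$.

Consider the $4r$ operators
$$O_{k,a}=e^{\mathrm ik\epsilon\hat N}(J+aE)e^{-\mathrm ik\epsilon\hat N},\qquad0\le k<2r,\quad a\in\{0,1\}.$$
Replace $O_{0,1}$ by $O_{0,1}+\delta Y$ and take the $4r$ eigenbases. We show that, for all small $\epsilon>0$ and all sufficiently small $\delta>0$ depending on $\epsilon$, no element of the compact set
$$\Omega=\{H:\|H\|_1=1,\ n_-(H)\le r\}$$
has zero diagonal in all these bases. This proves Theorem 4, since $n_-(\rho'-\rho)\le r$ whenever $\rho$ has rank at most $r$.

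*Two limits.* Suppose that the claim fails. Because $E$ commutes with $\hat N$,
$$\delta Y=(O_{0,1}+\delta Y)-O_{0,0}-O_{1,1}+O_{1,0}.$$
Every counterexample therefore satisfies $\mathrm{tr}\{HP^{2r}\}=0$, however small $\delta$ is.

As $\delta\to0$, the perturbed eigenprojectors converge to the unperturbed ones. Also, $e^{\mathrm i\theta\hat N}Xe^{-\mathrm i\theta\hat N}=X\cos\theta+P\sin\theta$. For a sequence $\epsilon\to0$, compactness thus yields $H_\epsilon\in\Omega$ with $\mathrm{tr}\{H_\epsilon P^{2r}\}=0$ and
$$\mathrm{tr}\{H_\epsilon(X+P\tan k\epsilon)^n\}=0\qquad(0\le k<2r,\ n\ge0).$$
Let $H\in\Omega$ be a limit point of the $H_\epsilon$. Then $\mathrm{tr}\{HP^{2r}\}=0$, and each polynomial $\lambda\mapsto\mathrm{tr}\{H(X+\lambda P)^n\}$ is divisible by $\lambda^{2r}$.

Put $\kappa(x,y)=h(x+\tfrac y2,x-\tfrac y2)\,e^{-x^2-y^2/4}$. Differentiating the identity $\mathrm{tr}\{He^{\mathrm i(aX+bP)}\}=\int e^{\mathrm iax}\kappa(x,b)\,dx$ gives
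$$\mathrm{tr}\{H(X+\lambda P)^n\}=\sum_{j=0}^n\binom nj\lambda^j\int x^{n-j}\,(-\mathrm i\partial_y)^j\kappa(x,0)\,dx.\tag{C1}$$
For $j<2r$, all moments of $\partial_y^j\kappa(x,0)$ vanish. This function is a polynomial times $e^{-x^2}$, so it is zero. Consequently
$$h(x,y)=(x-y)^Ng(x,y)$$
for some $N\ge2r$ and some polynomial $g$ with $g(x,x)\not\equiv0$.

*The contradiction.* Form the matrix of derivatives $G_{ab}(x)=u^{(a)}(x)^\dagger Hu^{(b)}(x)$ for $0\le a,b\le N$. Its entries vanish for $a+b<N$ and equal $(-1)^bN!\,g(x,x)$ for $a+b=N$. So $G(x)$ is invertible wherever $g(x,x)\ne0$, while $n_-(G(x))\le r$ everywhere.

If $N>2r$, the leading block of size $r+1$ is zero, contradicting (F).

If $N=2r$, then (C1) gives
$$0=\mathrm{tr}\{HP^{2r}\}=\int G_{rr}(x)\,e^{-x^2}dx .$$
The nonzero real polynomial $G_{rr}$ is then negative at some $x$. There, $G$ is invertible and its leading block $\mathrm{diag}(0,\dots,0,G_{rr})$ is nonpositive, again contradicting (F). ∎

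## Appendix D: Stability

Write $L=L_r$ and $\ell_l(H)=\langle\phi_l|H|\phi_l\rangle$. For $K=1,2,\dots$, consider the open set on which $\ell_{L+1}(H)+K\sum_{l\le L}|\ell_l(H)|>0$. These sets increase with $K$, and by Theorem 1 they cover the compact set $\Omega$ of Appendix C. One of them therefore contains $\Omega$. By compactness and homogeneity, there is $c>0$ with
$$c\|H\|_1\le\ell_{L+1}(H)+K\sum_{l\le L}|\ell_l(H)|\qquad\text{whenever }n_-(H)\le r.\tag{D1}$$

Let $R_j\ge0$ be the part of $\Pi_j$ left after removing its $r$ largest eigenvalues, so that $\sum_j\mathrm{tr}\,R_j=\tau$. The operators $H_j=\Pi'_j-\Pi_j+R_j$ satisfy $n_-(H_j)\le r$ and $\sum_jH_j=\sum_jR_j$. Summing (D1) over $j$ gives
$$c\sum_j\|H_j\|_1\le\tau+K\Big(L\tau+\sum_j\sum_{l\le L}|p'_{jl}-p_{jl}|\Big).$$
Together with $\|\Pi'_j-\Pi_j\|_1\le\|H_j\|_1+\mathrm{tr}\,R_j$, this proves (4). ∎

## Appendix E: Probes for typical multiqubit detectors

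Label product probes by strings over $\{0,1,+,\mathrm i\}$, where $|+\rangle\propto|0\rangle+|1\rangle$ and $|\mathrm i\rangle\propto|0\rangle+\mathrm i|1\rangle$. The *weight* of a string is its number of letters other than 0. We use two families, whose sizes add up to (5):

1. All strings of weight at most $2r-2$.
2. For each binary string $x$ of weight at least $2r-1$, the string $x$ and the $2r$ strings obtained by changing one of its first $r$ ones to $+$ or $\mathrm i$.

The four single-qubit projectors span all $2\times2$ matrices. The first family therefore fixes $\langle y|\Pi|x\rangle$ whenever the ones of $x$ and $y$ together occupy at most $2r-2$ positions. In particular, it fixes the block of binary strings of weight below $r$.

Together, the two families fix all diagonal entries. For each binary $x$ of weight at least $r$, they also fix $\langle y_a|\Pi|x\rangle$ for $r$ distinct strings $y_1,\dots,y_r$, each obtained from $x$ by changing a 1 to 0.

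Let $\Pi\ge0$ have rank $r$ and nonzero $r\times r$ principal minors, and let $\Pi'\ge0$ give the same data. Order the binary strings by weight. Suppose that $x$ has weight at least $r$ and that the two operators agree on the block of strings preceding $x$.

The minor condition provides a vector $w=|x\rangle-\sum_ac_a|y_a\rangle$ with $\Pi w=0$. The number $w^\dagger\Pi'w$ involves only entries on which $\Pi'$ and $\Pi$ agree, so it is zero. Positivity gives $\Pi'w=0$. For every preceding string $y$, it follows that
$$\langle y|\Pi'|x\rangle=\sum_ac_a\langle y|\Pi'|y_a\rangle=\langle y|\Pi|x\rangle .$$
By induction, $\Pi'=\Pi$.

Each outcome of a Haar-random POVM, as defined in Ref. [4], almost surely has rank $r$, and its distribution is unitarily invariant. Its support is therefore uniform on the Grassmannian, so all its $r\times r$ principal minors are nonzero with probability one. ∎

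## References

[1] A. Luis and L. L. Sánchez-Soto, Phys. Rev. Lett. **83**, 3573 (1999); J. S. Lundeen *et al.*, Nat. Phys. **5**, 27 (2009).

[2] D. Gross, Y.-K. Liu, S. T. Flammia, S. Becker, and J. Eisert, Phys. Rev. Lett. **105**, 150401 (2010); A. Kalev, R. L. Kosut, and I. H. Deutsch, npj Quantum Inf. **1**, 15018 (2015).

[3] E. J. Candès, T. Strohmer, and V. Voroninski, Commun. Pure Appl. Math. **66**, 1241 (2013); M. Kabanava, R. Kueng, H. Rauhut, and U. Terstiege, Inf. Inference **5**, 405 (2016).

[4] I. Gianani, Y. S. Teo, V. Cimini, H. Jeong, G. Leuchs, M. Barbieri, and L. L. Sánchez-Soto, arXiv:2007.14713.

[5] T. Heinosaari, L. Mazzarella, and M. M. Wolf, Commun. Math. Phys. **318**, 355 (2013).

[6] A. Conca, D. Edidin, M. Hering, and C. Vinzant, Appl. Comput. Harmon. Anal. **38**, 346 (2015).

[7] Z. Xu, Appl. Comput. Harmon. Anal. **44**, 497 (2018).

[8] C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, arXiv:1308.5502.

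[9] C. H. Baldwin, I. H. Deutsch, and A. Kalev, Phys. Rev. A **93**, 052105 (2016).

[10] J. Chen, H. Dawkins, Z. Ji, N. Johnston, D. Kribs, F. Shultz, and B. Zeng, Phys. Rev. A **88**, 012109 (2013).

[11] M. Kech, arXiv:1508.00522.

[12] B. G. Bodmann and N. Hammen, Adv. Comput. Math. **41**, 317 (2015).

[13] L. Liehr, Bull. London Math. Soc. **56**, 3316 (2024).

[14] C. Carmeli, T. Heinosaari, M. Kech, J. Schultz, and A. Toigo, Europhys. Lett. **115**, 30001 (2016).

[15] C. Carmeli, T. Heinosaari, J. Schultz, and A. Toigo, Eur. Phys. J. D **69**, 179 (2015).

[16] M. Huang and J. Kim, arXiv:2607.27719.

[17] S. S. Sofi, C. Vermeylen, and L. De Lathauwer, arXiv:2602.15202.

[18] M. Kech, P. Vrana, and M. M. Wolf, arXiv:1503.00506.

[19] J. Harris, *Algebraic Geometry: A First Course* (Springer, New York, 1992), Example 19.10.

[20] P. Jaming, Appl. Comput. Harmon. Anal. **37**, 413 (2014).
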